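\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\detid}{\operatorname{I}}

\title[Arithmetic pseudo-Frobenius numbers and products of rank one]{Arithmetic pseudo-Frobenius numbers and Koszul products of rank one}
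\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C40, Secondary 13F65, 13D02, 20M14}
\keywords{Numerical semigroup ring, pseudo-Frobenius number, determinantal ideal, Koszul homology, Golod ring, nearly Gorenstein ring}

\begin{document}
\begin{abstract}
Let $H$ be a numerical semigroup of embedding dimension $n$. A conjecture of Cuong, Kien, Matsuoka, and Truong predicts that $k[H]$ is defined by the maximal minors of a $2\times n$ matrix of pure powers whenever the pseudo-Frobenius numbers of $H$ form an arithmetic progression of length $n-1$. Kobayashi and Matsuoka proved this when the Koszul homology $A$ of $k[H]$ satisfies $A_1A_{n-2}=0$. We strengthen their theorem in two ways. First, it is enough that the annihilator of $A_{n-2}$ has codimension at most one in $A_1$. Second, if $A_1A_{n-2}=0$, then any length at least two may be allowed in the hypothesis. We also prove the conjecture in every embedding dimension in three further cases: when $k[H]$ is nearly Gorenstein, when $H$ contains $n$ times the common difference, and when the largest element of the Ap\'ery set of some minimal generator has a unique factorization.
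\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a numerical semigroup $H$ with minimal generators $a_1,\ldots,a_n$, where $n\ge3$. Let $R=k[H]\subseteq k[t]$, and grade $S=k[X_1,\ldots,X_n]$ by $\deg X_i=a_i$. The kernel of the map $S\to R$ sending $X_i$ to $t^{a_i}$ is denoted by $I_H$. For integers $b$ and $c$, the notation $b\le_Hc$ means $c-b\in H$. The maximal elements of $\Z\setminus H$ for this order are the \emph{pseudo-Frobenius numbers} of $H$. They form a finite set $\PF(H)$, whose cardinality is the Cohen--Macaulay type of $R$ \cite{GotoWatanabe}. We are concerned with the following conjecture \cite[Remark~1]{KM}, \cite[Conjecture~1.1]{KMO}, in which $\detid_2$ denotes the ideal of $2\times2$ minors.

\begin{conjecture}[Cuong--Kien--Matsuoka--Truong]\label{conj:main}
The three conditions below are equivalent.
\begin{enumerate}
\item[\textup{(MP)}] $I_H=\detid_2(\Phi)$ for some $2\times n$ matrix $\Phi$ of homogeneous elements of $S$ of positive degree.
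\item[\textup{(PP)}] For a suitable numbering of the generators and suitable positive integers $\ell_i,m_i$,
\[
I_H=\detid_2\begin{pmatrix}
X_1^{\ell_1}&X_2^{\ell_2}&\cdots&X_n^{\ell_n}\\
X_2^{m_2}&X_3^{m_3}&\cdots&X_1^{m_1}
\end{pmatrix}.
\]
\item[\textup{(AP)}] $\PF(H)$ is an arithmetic progression of length $n-1$.
\end{enumerate}
\end{conjecture}

One has \textup{(PP)} $\Rightarrow$ \textup{(MP)} $\Rightarrow$ \textup{(AP)} by \cite[Theorem~3]{KM}, and the problem is to deduce \textup{(PP)} from \textup{(AP)}. We shall allow progressions of any length $r\ge2$, and write
\begin{equation}\label{eq:AP}
\PF(H)=\{h+j\alpha\mid1\le j\le r\},\qquad h^+=h+(r+1)\alpha.
\end{equation}
In this introduction $\alpha>0$.

For $r=n-1$, condition \textup{(PP)} has been established when $h=0$ \cite{GKMT}, for maximal embedding dimension \cite{KM}, for stretched rings \cite{KMO}, and for multiplicity at most $2n-2$ \cite{Takahashi}. Kien \cite{Kien} obtained it when $h$ or $h^+$ has a unique factorization. Murai and Takahashi \cite[Theorem~1.3]{MT} obtained it when $n=4$ and, for some $i$, all elements of the Ap\'ery set $\Ap(H,a_i)=H\setminus(a_i+H)$ have unique factorizations.

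The work closest to ours is that of Kobayashi and Matsuoka \cite{KoMa}, who brought in the Koszul homology algebra $A=\Tor^S(R,k)$. They showed that \textup{(AP)} implies \textup{(PP)} if $A_1A_{n-2}=0$, and in particular if $k[[H]]$ is Golod \cite[Theorem~1.3]{KoMa}. They also settled the case $n=4$ \cite[Theorem~1.4]{KoMa}. Both results can be described through the number
\[
\rho(H)=\dim_k\bigl(A_1/\Ann_{A_1}(A_{n-2})\bigr),
\]
which is the rank of the multiplication map $A_1\to\operatorname{Hom}_k(A_{n-2},A_{n-1})$. Their first result is the case $\rho(H)=0$. For $n=4$ they reduce to the case $\rho(H)=1$, which they exclude by means of the type bound for three-generated semigroups. That step is particular to four generators; see \cite[Remark~5.7]{KoMa}.

Our main result treats rank one in every embedding dimension, and it removes the hypothesis on the length in rank zero.

\begin{theorem}\label{thm:main}
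Let $\PF(H)$ be an arithmetic progression of length $r\ge2$. Suppose that
\begin{enumerate}
\item $\rho(H)=0$, or
\item $\rho(H)\le1$ and $r\ge n-1$.
\end{enumerate}
Then $r=n-1$ and \textup{(PP)} holds.
\end{theorem}

The bound $r\ge n-1$ in (2) cannot be lowered to $r\ge n-2$; see Remark~\ref{rem:sharp}. Part (1) sharpens the characterization in \cite[Theorem~1.2]{KoMa} as follows.

\begin{corollary}\label{cor:golod}
Each of \textup{(MP)} and \textup{(PP)} holds if and only if $k[[H]]$ is Golod and $\PF(H)$ is an arithmetic progression of length at least two.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses a numerical criterion. Put
\[
M_i=\max\{m\in\N\mid ma_i\le_Hh\}.
\]
By \cite[Theorem~3.6]{Kien}, the element $h$ has a unique factorization exactly when $\sum_iM_ia_i\le_Hh$. We show that any one summand may be left out of this condition, and we use this to settle further cases of the conjecture. Recall that $R$ is \emph{nearly Gorenstein} if the trace of its canonical module contains the homogeneous maximal ideal \cite{HHS}.

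\begin{theorem}\label{thm:cases}
Assume \eqref{eq:AP} with $\alpha>0$ and $r\ge n-1$. Then $r=n-1$ and \textup{(PP)} holds under each of the following hypotheses.
\begin{enumerate}
\item $\sum_{j\ne i}M_ja_j\le_Hh$ for some $i$.
\item For some $i$, at least one of $\min\PF(H)+a_i$ and $\max\PF(H)+a_i$ has a unique factorization.
\item $(r+1)\alpha\in H$.
\item $R$ is nearly Gorenstein.
\end{enumerate}
\end{theorem}

The two elements in (2) lie in $\Ap(H,a_i)$, and the second is its largest element. So (2) extends the theorem of Murai and Takahashi to all $n$, and it requires a unique factorization of only one element. Hypothesis (3) holds if $h=0$, because $h^+\in H$. Thus it extends the case treated in \cite{GKMT}.

We do not settle Conjecture~\ref{conj:main} in general. As far as we know, it remains open for each $n\ge5$.

Our method starts from an idea of Kien. In the proof of \cite[Theorem~3.7]{Kien}, the relations $(M_i+1)a_i+\alpha\in H$ are added along a cycle of a directed graph, and the cycle is shown to have length $n$. If $h$ has several factorizations, there are also minimal relations of this kind that involve more than one generator. We admit them into the cycles and look for a cycle that is too short. For Theorem~\ref{thm:cases}(1), such a cycle comes from a lexicographically minimal relation. For Theorem~\ref{thm:main}(2), it comes from a counting argument. The count depends on an explicit formula for Koszul products. This formula recovers the nonvanishing proved in \cite[Proposition~4.1]{KoMa}, and it also applies in certain degrees that are not $\le_Hh$.

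Section~\ref{sec:prelim} contains notation and basic facts. Section~\ref{sec:cycles} develops the cycle argument and proves Theorem~\ref{thm:cases}(1). Theorem~\ref{thm:main} and Corollary~\ref{cor:golod} are proved in Section~\ref{sec:koszul}, and the rest of Theorem~\ref{thm:cases} in Section~\ref{sec:cases}.

\section{Preliminaries}\label{sec:prelim}

From now on we assume \eqref{eq:AP} with $r\ge2$. Unless stated otherwise, $\alpha$ is a nonzero integer of either sign. The hypothesis is then invariant under the exchange
\begin{equation}\label{eq:symmetry}
(h,\alpha)\longleftrightarrow(h^+,-\alpha),
\end{equation}
so every statement about $h$ has a counterpart for $h^+$. We put
\[
D_x=\{s\in H\mid s\le_Hx\},\qquad \sigma=a_1+\cdots+a_n.
\]
An integer lies outside $H$ exactly when it is $\le_H$ some pseudo-Frobenius number. Hence, for $z\in\Z$,
\begin{equation}\label{eq:duality}
z\notin H\quad\Longleftrightarrow\quad h+j\alpha-z\in H\ \text{ for some }1\le j\le r.
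\end{equation}

For $r=n-1$, the next lemma is contained in \cite[Lemma~3.3]{Kien} and \cite[Lemmas~2.2 and~3.1]{KoMa}. The proof for general $r$ is the same.

\begin{lemma}\label{lem:basic}
Let $s\in H$.
\begin{enumerate}
\item If $s\in D_h$, then $s+j\alpha\notin H$ for $1\le j\le r$. If $s\notin D_h$, then $s+\alpha\in H$.
\item We have $h,h^+\in H$, and $j\alpha\notin H$ for $1\le|j|\le r$.
\item If $s+q\alpha\in H$ for some $1\le q\le r$, then $s+\alpha\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h-s$ and $s+j\alpha$ lie in $H$, then so does $h+j\alpha$. This gives the first assertion. If $s+\alpha\notin H$, then \eqref{eq:duality} gives $h+(j-1)\alpha-s\in H$ for some $1\le j\le r$. Then $h+(j-1)\alpha\in H$, so $j=1$ and $s\in D_h$.

(2) Distinct pseudo-Frobenius numbers are incomparable, so $\alpha\notin H$. Apply (1) to $s=0$, and then use \eqref{eq:symmetry}.

(3) This follows from the two assertions of (1).
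\end{proof}

Let $\eps_1,\ldots,\eps_n$ be the unit vectors of $\Z^n$, which we order coordinatewise. For $u\in\Z^n$, put $\deg u=\sum_iu_ia_i$ and $\supp u=\{i\mid u_i\ne0\}$. A \emph{factorization} of $s\in H$ is a vector in $\N^n$ of degree $s$.

Borrowing a word from chip-firing, we call $u\in\N^n$ \emph{stable} if $\deg u\in D_h$. By Lemma~\ref{lem:basic}, this is the same as $\deg u+\alpha\notin H$. It is also the same as saying that $u$ lies below a factorization of $h$. In particular, $M_i$ is the largest $i$th coordinate of a factorization of $h$. Put $M=(M_1,\ldots,M_n)$.

A minimal unstable vector is called a \emph{corner} of $h$. The corners supported on one index are
\[
\pi_i=(M_i+1)\eps_i\qquad(1\le i\le n).
\]
We call these \emph{pure} and all other corners \emph{mixed}. Thus a corner $p$ is mixed if and only if $p\le M$. Corners of $h^+$ are defined through \eqref{eq:symmetry}. Without further qualification, the words stable and corner refer to $h$.

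\begin{lemma}\label{lem:corners}
The following hold.
\begin{enumerate}
\item The element $h$ has a unique factorization if and only if $M$ is stable, if and only if there is no mixed corner.
\item If $p$ is a corner, then $\deg p+\alpha$ is a nonzero element of $H$, and every index $j$ with $a_j\le_H\deg p+\alpha$ lies outside $\supp p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equivalence is \cite[Theorem~3.6]{Kien}, and we recall the argument. Every factorization of $h$ is at most $M$. If $M$ is stable, then $\deg M\le h$, so every factorization equals $M$. Conversely, a unique factorization of $h$ must equal $M$. For the second equivalence, note that $M$ is stable exactly when no corner lies below it.

(2) We have $\deg p+\alpha\in H$, and this element is nonzero because $-\alpha\notin H$. For $j\in\supp p$ the vector $p-\eps_j$ is stable, so $\deg p+\alpha-a_j\notin H$.
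\end{proof}

All our determinantal presentations are obtained in the end from the following theorem.

\begin{theorem}[{Kien \cite[Theorem~3.7 and Corollary~3.8]{Kien}}]\label{thm:kien}
If $r=n-1$ and at least one of $h$ and $h^+$ has a unique factorization, then \textup{(PP)} holds.
\end{theorem}

\section{Cycles and unique factorizations}\label{sec:cycles}

We begin with Kien's summation argument, stated for arbitrary corners.

\begin{lemma}\label{lem:cycle}
Let $p_1,\ldots,p_q$ be corners, where $q\ge1$, and mark an index $i_l\in\supp p_l$ for each $l$. Put $i_{q+1}=i_1$. Assume that
\[
a_{i_{l+1}}\le_H\deg p_l+\alpha\quad(1\le l\le q),
\]
and that $u=\sum_{l=1}^q(p_l-\eps_{i_l})$ is stable. Then $q\ge r+1$.
\end{lemma}

\begin{proof}
We have $\deg u\in D_h$ and
\[
\deg u+q\alpha=\sum_{l=1}^q\bigl(\deg p_l+\alpha-a_{i_{l+1}}\bigr)\in H.
\]
Lemma~\ref{lem:basic}(1) therefore excludes $q\le r$.
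\end{proof}

Let $G$ be the directed graph on $\{1,\ldots,n\}$ with an arrow $i\to j$ whenever $a_j\le_H\deg\pi_i+\alpha$. By Lemma~\ref{lem:corners}(2), at least one arrow leaves each vertex.

\begin{corollary}\label{cor:unique}
Suppose that $r\ge n-1$ and that $h$ or $h^+$ has a unique factorization. Then $r=n-1$ and \textup{(PP)} holds.
\end{corollary}

\begin{proof}
By \eqref{eq:symmetry} we may assume that $M$ is stable. The graph $G$ has a directed cycle through $q\le n$ distinct vertices. Lemma~\ref{lem:cycle} applies to the pure corners along this cycle and gives $r+1\le q\le n$. Now use Theorem~\ref{thm:kien}.
\end{proof}

A mixed corner occupies at least two indices but contributes only one step to a cycle, so it can produce a cycle of length less than $n$. The difficulty is to keep the vector $u$ of Lemma~\ref{lem:cycle} stable. This is done by an extremal choice.

\begin{lemma}\label{lem:lex}
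Suppose that $r\ge n-1$. Let $b\in\N^n$ satisfy $b\le M$, and let $G'$ be a subgraph of $G$ on the same vertices that has no directed cycle. Assume that, for every mixed corner $p\le b$, there is a path $j_1\to\cdots\to j_q$ in $G'$ such that
\[
a_{j_1}\le_H\deg p+\alpha,\qquad j_q\in\supp p,\qquad b_{j_l}=M_{j_l}\quad(1\le l<q).
\]
Then $b$ is stable.
\end{lemma}

\begin{proof}
Renumber the generators so that $i<j$ for each arrow $i\to j$ of $G'$. For distinct $x,y\in\N^n$, write $x\prec y$ if $x_i<y_i$ at the largest index $i$ where they differ. Suppose that $b$ is unstable, and let $p$ be the $\prec$-least unstable vector with $p\le b$. Then $p$ is a corner, and it is mixed because $p\le M$.

Take a path for $p$ as in the statement, and stop it at its first vertex in $\supp p$. Then $j_1<\cdots<j_q$, and $j_1,\ldots,j_{q-1}$ lie outside $\supp p$. Since $|\supp p|\ge2$, we get $q\le n-1\le r$. Put
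\[
u=p-\eps_{j_q}+\sum_{l<q}M_{j_l}\eps_{j_l}.
\]
We have $u\le b$. The vectors $u$ and $p$ agree at all indices greater than $j_q$, and $u_{j_q}<p_{j_q}$. Hence $u\prec p$, and $u$ is stable by the choice of $p$. Apply Lemma~\ref{lem:cycle} to the corners $p,\pi_{j_1},\ldots,\pi_{j_{q-1}}$, with marked indices $j_q,j_1,\ldots,j_{q-1}$. It gives $q\ge r+1$, a contradiction.
\end{proof}

The following is Theorem~\ref{thm:cases}(1), for either sign of $\alpha$.

\begin{theorem}\label{thm:omit}
Suppose that $r\ge n-1$ and that $M-M_i\eps_i$ is stable for some $i$. Then $h$ has a unique factorization. Consequently $r=n-1$ and \textup{(PP)} holds.
\end{theorem}

\begin{proof}
We may take $i=n$. Let $G'$ be obtained from $G$ by deleting the arrows that leave $n$. A directed cycle of $G'$ would have at most $n-1\le r$ vertices, and the sum of the vectors $M_j\eps_j$ over them would be stable. By Lemma~\ref{lem:cycle}, no such cycle exists. An arrow of $G'$ leaves every vertex other than $n$, so there is a path in $G'$ from each vertex to $n$.

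Let $p$ be a mixed corner. Since $p\le M$ and $M-M_n\eps_n$ is stable, we have $n\in\supp p$. Choose $j_1$ with $a_{j_1}\le_H\deg p+\alpha$, and take a path from $j_1$ to $n$. This verifies the hypothesis of Lemma~\ref{lem:lex} for $b=M$. Hence $M$ is stable, and Lemma~\ref{lem:corners}(1) and Corollary~\ref{cor:unique} finish the proof.
\end{proof}

\section{Koszul homology and the rank one case}\label{sec:koszul}

Let $K$ be the Koszul complex of $R$ on $t^{a_1},\ldots,t^{a_n}$. It is the exterior algebra over $R$ on elements $e_i$ of internal degree $a_i$, with $\partial e_i=t^{a_i}$, and its homology algebra is $A$. We write $[A_1]_d$ for the part of $A_1$ of internal degree $d$. Its dimension is the number of elements of degree $d$ in a minimal homogeneous generating set of $I_H$. The subspace $\Ann_{A_1}(A_{n-2})$ is graded, so
\[
\rho(H)=\sum_d\rho_d,\qquad
\rho_d=\dim_k\bigl[A_1/\Ann_{A_1}(A_{n-2})\bigr]_d.
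\]

We use the standard graph $\Gamma_d$ attached to $d\in H$; see \cite{Rosales}. Its vertices are the indices $i$ with $d-a_i\in H$, and distinct $i,j$ are adjacent if $d-a_i-a_j\in H$. The cycles in $[K_1]_d$ are the elements
\begin{equation}\label{eq:cycle}
z=\sum_ic_it^{d-a_i}e_i,\qquad c_i\in k,\quad\sum_ic_i=0,
\end{equation}
where $c_i=0$ unless $i$ is a vertex of $\Gamma_d$. The boundaries are spanned by the differences $t^{d-a_i}e_i-t^{d-a_j}e_j$ along edges. Hence $[z]\ne0$ in $A_1$ if and only if $\sum_{i\in C}c_i\ne0$ for some connected component $C$ of $\Gamma_d$.

\begin{proposition}\label{prop:product}
Let $C$ be a connected component of $\Gamma_d$ such that $d-a_i\in D_h$ for all $i\in C$. Let $z$ be as in \eqref{eq:cycle}, and assume that $c=\sum_{i\in C}c_i\ne0$. Then $[z]A_{n-2}$ contains a nonzero element of degree $\sigma+h+\alpha$.
\end{proposition}

\begin{proof}
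Put $f=h+\alpha$ and $C'=\{1,\ldots,n\}\setminus C$. The set $C'$ is nonempty because $c\ne0$. We first show that
\begin{equation}\label{eq:coefficients}
f-d+a_i+a_j\in H\qquad(i\in C,\ j\in C').
\end{equation}
If this fails for $i$ and $j$, then \eqref{eq:duality} gives $d-a_i-a_j+l\alpha\in H$ for some $0\le l\le r-1$. For $l=0$, this would put $j$ in $C$. For $l\ge1$, it gives $d-a_i+l\alpha\in H$, contrary to Lemma~\ref{lem:basic}(1). This proves \eqref{eq:coefficients}.

We compute in the differential graded algebra $K\otimes_Rk[t,t^{-1}]$, which contains $K$. Let $e_C$ and $e_{C'}$ be the products of the $e_i$ over $C$ and over $C'$, taken in increasing order, and put
\[
\eta=t^{f-d}\,\partial(e_C)\,\partial(e_{C'}).
\]
Its coefficients are $\pm t^{f-d+a_i+a_j}$ with $i\in C$ and $j\in C'$. By \eqref{eq:coefficients}, $\eta$ is a cycle in $K_{n-2}$.

For $i\in C$, applying $\partial$ to $e_ie_C=0$ gives $e_i\partial(e_C)=t^{a_i}e_C$. The corresponding identity holds for $C'$. Since $\sum_{j\in C'}c_j=-c$, we obtain
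\[
z\eta=c\,t^f\bigl(e_C\,\partial(e_{C'})+(-1)^{|C|}\partial(e_C)\,e_{C'}\bigr)
=(-1)^{|C|}c\,t^f\,\partial(e_Ce_{C'}).
\]
This is a nonzero cycle in $[K_{n-1}]_{\sigma+f}$. It is not a boundary, because $f\notin H$ gives $[K_n]_{\sigma+f}=0$.
\end{proof}

For $r=n-1$, part (1) of the next corollary is due to Kobayashi and Matsuoka \cite[Proposition~4.1]{KoMa}. Part (2) concerns degrees outside $D_h$.

\begin{corollary}\label{cor:product}
The following hold.
\begin{enumerate}
\item If $d\in D_h\cup D_{h^+}$, then $\rho_d=\dim_k[A_1]_d$.
\item Let $p$ be a corner of degree $d$ such that $d-a_i$ has a unique factorization for each $i\in\supp p$. If $\rho_d=0$, then $p$ is the only factorization of $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $d\in D_h$, then Proposition~\ref{prop:product} applies to every component of $\Gamma_d$. For $d\in D_{h^+}$, use \eqref{eq:symmetry}.

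(2) For $i\in\supp p$, the only factorization of $d-a_i$ is $p-\eps_i$. So $C=\supp p$ is a connected component of $\Gamma_d$, and any other factorization of $d$ has support disjoint from $C$. If there is one, choose $j$ in its support and $i\in C$. Then Proposition~\ref{prop:product} applies to $t^{d-a_i}e_i-t^{d-a_j}e_j$ and gives $\rho_d\ne0$.
\end{proof}

Unique factorization at the corners lets us compare the corners of $h$ with those of $h^+$.

\begin{lemma}\label{lem:transfer}
Assume that every corner of $h$ is the only factorization of its degree. For each corner $p$, choose a factorization $T(p)$ of $\deg p+\alpha$. Then $T$ is an injective map from the corners of $h$ to the corners of $h^+$.
\end{lemma}

\begin{proof}
Distinct corners have distinct degrees, so $T$ is injective. Since $\deg T(p)-\alpha\in H$, the vector $T(p)$ is unstable for $h^+$. Suppose that $T(p)-\eps_j$ is also unstable for $h^+$, for some $j\in\supp T(p)$. Then $\deg p-a_j\in H$, so $j\in\supp p$ by the assumption. This contradicts Lemma~\ref{lem:corners}(2).
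\end{proof}

Fix a minimal generating set of $I_H$ consisting of homogeneous binomials. For $y\in H$, the component $[I_H]_y$ is spanned by multiples of those generators whose degrees lie in $D_y$. In particular, if $y$ has two factorizations, then $[A_1]_d\ne0$ for some $d\in D_y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
By Corollary~\ref{cor:product}(1), every element of $D_h\cup D_{h^+}$ has a unique factorization. By Lemma~\ref{lem:corners}(1), each of $h$ and $h^+$ has exactly $n$ corners, all pure. The degrees of these corners add up to $h+\sigma$ and to $h^++\sigma$, respectively. By Corollary~\ref{cor:product}(2), Lemma~\ref{lem:transfer} applies. The map $T$ is then a bijection that raises degrees by $\alpha$. Hence $h^+=h+n\alpha$, that is, $r=n-1$. Theorem~\ref{thm:kien} gives \textup{(PP)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
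By Corollary~\ref{cor:unique}, it is enough to derive a contradiction from the assumption that each of $h$ and $h^+$ has more than one factorization.

\smallskip
\noindent\emph{Step 1: the factorizations of $h$ and $h^+$.}
Each of $D_h$ and $D_{h^+}$ contains the degree of a minimal generator of $I_H$. Since $\rho(H)\le1$, Corollary~\ref{cor:product}(1) shows that exactly one of our generators has degree in $D_h\cup D_{h^+}$. Its degree $d_0$ lies in $D_h\cap D_{h^+}$, and $\rho_d=0$ for all $d\ne d_0$.

Let $\gamma\in\Z^n$ be the difference of the two exponent vectors of this binomial. For $y\in D_h\cup D_{h^+}$, every element of $[I_H]_y$ is a multiple of the binomial. Therefore any two factorizations of $y$ differ by an integer multiple of $\gamma$. Put
\[
P=\{i\mid\gamma_i>0\},\qquad Q=\{i\mid\gamma_i<0\},\qquad N=\{i\mid\gamma_i=0\}.
\]
Both $P$ and $Q$ are nonempty. Replacing $\gamma$ by $-\gamma$ if necessary, we assume $|P|\le|Q|$. The factorizations of $h$ are
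\[
u,\ u-\gamma,\ \ldots,\ u-m\gamma
\]
for some $u\in\N^n$ and $m\ge1$. The vector $u$ agrees with $M$ on $P\cup N$, and $u-m\gamma$ agrees with $M$ on $Q\cup N$. If $P=\{i\}$, then $M-M_i\eps_i\le u-m\gamma$ is stable, and Theorem~\ref{thm:omit} gives a contradiction. So $2\le|P|\le|Q|$.

\smallskip
\noindent\emph{Step 2: the corners.}
For $x\in\N^n$ and an index $l$, let $E_l$ be the set of $\kappa\in\{0,\ldots,m\}$ with $x_l\le u_l-\kappa\gamma_l$. Then $x$ is stable exactly when $\bigcap_lE_l\ne\emptyset$. The set $E_l$ is an initial interval for $l\in P$ and a final interval for $l\in Q$. For $l\in N$, it is either empty or all of $\{0,\ldots,m\}$. So the intersection is empty only if some $E_l$ is empty, or $E_i\cap E_j=\emptyset$ for some $i\in P$ and $j\in Q$. It follows that every mixed corner of $h$ has support $\{i,j\}$ with $i\in P$ and $j\in Q$. The same reasoning gives the same conclusion for $h^+$.

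Let $p$ be a corner of $h$ and let $l\in\supp p$. Since $|P|,|Q|\ge2$, the stable vector $p-\eps_l$ has a zero coordinate in $P$ and a zero coordinate in $Q$. Adding a nonzero multiple of $\gamma$ therefore takes it out of $\N^n$. Hence $\deg p-a_l$ has a unique factorization. Moreover $\deg p\ne d_0$, because $\deg p\notin D_h$. By Corollary~\ref{cor:product}(2), the injective map $T$ of Lemma~\ref{lem:transfer} is available.

\smallskip
\noindent\emph{Step 3: routes.}
Call a corner of $h$ \emph{initial} if its support meets $P\cup Q$. The remaining corners are the $\pi_l$ with $l\in N$. If $p$ is any corner of $h$ and $T(p)$ is the pure corner of $h^+$ at an index $l\in N$, we call $\pi_l$ the \emph{successor} of $p$. Since $T$ is injective, distinct corners never have the same successor. No initial corner is a successor.

The \emph{route} of an initial corner $p$ consists of $p$, its successor, the successor of that corner, and so on. By the two facts just noted, a route has no repeated term, and the routes of distinct initial corners are disjoint. Let $p'$ be the last term of the route of $p$, and put $T^*(p)=T(p')$. Then $T^*$ is injective on initial corners. By Step~2, either $\supp T^*(p)$ meets $P$, or $T^*(p)$ is the pure corner of $h^+$ at an index in $Q$. In the second case we call $p$ \emph{exceptional}. By injectivity,
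\begin{equation}\label{eq:count}
\text{there are at most $|Q|$ exceptional corners.}
\end{equation}

\smallskip
\noindent\emph{Step 4: admissible families.}
Call a family $(p_i)_{i\in P}$ of corners \emph{admissible} if $i\in\supp p_i$ for each $i$ and the vector
\begin{equation}\label{eq:admissible}
\sum_{i\in P}(p_i-\eps_i)+\sum_{l\in N}M_l\eps_l
\end{equation}
is stable. The members of such a family are initial, and they are distinct by Step~2. We claim that at least one of them is exceptional.

Suppose not. Then we can choose a map $\theta:P\to P$ with $\theta(i)\in\supp T^*(p_i)$ for all $i$. Take a cycle $i_1,\ldots,i_s$ of $\theta$, and list the routes of $p_{i_1},\ldots,p_{i_s}$ one after another. Mark the index $i$ in $p_i$ and the index $l$ in $\pi_l$. By construction, this list satisfies the cyclic conditions of Lemma~\ref{lem:cycle}. The routes are disjoint, so the vector considered in that lemma lies below \eqref{eq:admissible} and is stable. Yet the list has at most $|P|+|N|\le n-2<r+1$ terms. This contradiction proves the claim.

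\smallskip
\noindent\emph{Step 5: counting.}
For $i\in P$ and $j\in Q$, put
\[
p_{ij}=(u_i-\gamma_i+1)\eps_i+(u_j+1)\eps_j.
\]
For this vector, $E_i=\{0\}$ and $E_j=\{1,\ldots,m\}$, so it is unstable. Also $p_{ij}-\eps_i\le u-\gamma$ and $p_{ij}-\eps_j\le u$. Hence $p_{ij}$ is a mixed corner.

There are $|Q|$ injections $\phi:P\to Q$ whose graphs partition $P\times Q$. Indeed, one can compose a fixed injection with the powers of a cyclic permutation of $Q$. For each such $\phi$, the family $(p_{i,\phi(i)})_{i\in P}$ is admissible, because its vector \eqref{eq:admissible} is at most $u-\gamma$. The family $(\pi_i)_{i\in P}$ is admissible as well, because its vector is at most $u$.

We have found $|Q|+1$ pairwise disjoint admissible families. By Step~4, each contains an exceptional corner. This contradicts \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:golod}]
By \cite[Theorem~1.2]{KoMa}, each of \textup{(MP)} and \textup{(PP)} implies that \textup{(AP)} holds and that $k[[H]]$ is Golod. Conversely, if $k[[H]]$ is Golod, then all products of classes of positive homological degree in $A$ vanish; see the proof of \cite[Corollary~4.3]{KoMa}. Thus $\rho(H)=0$, and Theorem~\ref{thm:main}(1) applies.
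\end{proof}

Any two integers form an arithmetic progression. So Theorem~\ref{thm:main}(1) shows in particular that a Golod numerical semigroup ring of type two has embedding dimension three. Theorem~\ref{thm:main}(2) recovers \cite[Theorem~1.4]{KoMa}, and it excludes longer progressions as well.

\begin{corollary}\label{cor:four}
If $n=4$, then $r\le3$, and $r=3$ implies \textup{(PP)}.
\end{corollary}

\begin{proof}
Suppose that $r\ge3$. By Corollary~\ref{cor:unique}, we may assume that neither $h$ nor $h^+$ has a unique factorization. We follow the first step in the proof of \cite[Proposition~5.3]{KoMa}. By Proposition~\ref{prop:product} and \eqref{eq:symmetry}, the space $A_1A_2$ is nonzero in the two degrees $\sigma+h+\alpha$ and $\sigma+h+r\alpha$. Thus $\dim_kA_1A_2\ge2$. Now $A$ is the Tor algebra of a quotient of projective dimension three of a regular local ring, by an ideal in the square of the maximal ideal. For such an algebra, $\dim_kA_1A_2\ge2$ implies $\dim_k(A_1/\Ann_{A_1}(A_2))=1$. This is \cite[Proposition~5.1]{KoMa}, a consequence of the classification in \cite{AKM}. So Theorem~\ref{thm:main}(2) applies.
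\end{proof}

\begin{remark}\label{rem:sharp}
Let $H=\langle6,7,8,10\rangle$. Then $\PF(H)=\{9,11\}$, so $r=2=n-2$ and \textup{(PP)} fails. The ring $R$ is obtained from $R'=k[t^6,t^8,t^{10}]$ by adjoining a square root of $t^6t^8$. Hence $A$ is the tensor product of the Koszul homology $A'$ of $R'$ with an exterior algebra on one class of homological degree one. Since $\langle3,4,5\rangle$ satisfies \textup{(PP)}, we have $A'_1A'_1=0$. It follows that $\Ann_{A_1}(A_2)=A'_1$, and so $\rho(H)=1$.
\end{remark}

\section{Further cases of the conjecture}\label{sec:cases}

Throughout this section we assume $r\ge n-1$. Theorem~\ref{thm:cases}(2) follows from the next proposition and \eqref{eq:symmetry}, which exchanges the smallest and the largest pseudo-Frobenius number.

\begin{proposition}\label{prop:apery}
If $w=h+\alpha+a_n$ has a unique factorization, then $r=n-1$ and \textup{(PP)} holds.
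\end{proposition}

\begin{proof}
Let $v$ be the factorization of $w$. Since $w-a_n\notin H$, we have $v_n=0$. Put $s_i=(v_i+1)a_i$, so that $s_i\not\le_Hw$ for every $i$. For $s\in H$, let $\nu(s)\in\N\cup\{\infty\}$ be the least $l\ge0$ with $s-a_n+l\alpha\in H$. Note that $s\le_Hs'$ implies $\nu(s)\ge\nu(s')$. By \eqref{eq:duality},
\begin{equation}\label{eq:nu}
s\not\le_Hw\quad\Longleftrightarrow\quad\nu(s)\le r-1.
\end{equation}
Also $w+\alpha\in H$ and $\nu(w+\alpha)=r-1$. Put $E=\{i\mid\nu(s_i)\ge1\}$. As $s_n=a_n$, we have $E\subseteq\{1,\ldots,n-1\}$.

We first construct a subgraph of $G$. Let $i\in E$. Then $s_i+\nu(s_i)\alpha\in H$ and $1\le\nu(s_i)\le r-1$. By Lemma~\ref{lem:basic}(3), $s_i+\alpha\in H$, and so
\begin{equation}\label{eq:Mv}
M_i\le v_i\qquad(i\in E).
\end{equation}
Choose a factorization $x$ of $\deg\pi_i+\alpha$. By Lemma~\ref{lem:corners}(2), $x_i=0$. The vector $x+(v_i-M_i)\eps_i$ is a factorization of $s_i+\alpha$. Since $\nu(s_i+\alpha)=\nu(s_i)-1$, it follows from \eqref{eq:nu} that this vector does not lie below $v$. Thus $x_j>v_j$ for some $j\ne i$. Fix such an index $j=\theta(i)$. Then $i\to\theta(i)$ is an arrow of $G$, and
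\begin{equation}\label{eq:theta}
s_{\theta(i)}\le_Hs_i+\alpha,\qquad\nu(s_{\theta(i)})\ge\nu(s_i)-1.
\end{equation}
Let $G'$ be the subgraph whose arrows are $i\to\theta(i)$ for $i\in E$. If $G'$ had a directed cycle of length $q$, then adding the first relations in \eqref{eq:theta} along it would give $q\alpha\in H$. Here $q\le n-1\le r$, so this is impossible by Lemma~\ref{lem:basic}(2).

Next we attach a path to each corner $p\le v$. Choose $j_1$ with $a_{j_1}\le_H\deg p+\alpha$. Since $j_1\notin\supp p$, the equality
\[
w+\alpha=\deg(v-p)+(\deg p+\alpha)
\]
shows that $s_{j_1}\le_Hw+\alpha$. Hence $\nu(s_{j_1})\ge r-1$. By \eqref{eq:theta}, iterating $\theta$ gives a path $j_1\to\cdots\to j_{r-1}$ in $G'$ through $r-1\ge n-2$ distinct vertices of $E$. We call it the path of $p$.

Let $b$ be the coordinatewise minimum of $v$ and $M$. By \eqref{eq:Mv}, $b_i=M_i$ for $i\in E$. The support of a mixed corner $p\le b$ contains at least two of the indices $1,\ldots,n-1$, so it meets the path of $p$. By Lemma~\ref{lem:lex}, the vector $b$ is stable.

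On the other hand, $v$ is unstable because $w+\alpha\in H$. Hence $v\ne b$, and $v_i>M_i$ for some $i<n$. Consider the path of the corner $\pi_i\le v$. If it passed through $i$, we would obtain a directed cycle of $G$ with at most $r-1$ vertices, at each of which $b$ agrees with $M$. This would contradict Lemma~\ref{lem:cycle}. So $i$ and the vertices of the path exhaust $\{1,\ldots,n-1\}$, and $b$ agrees with $M$ at all these indices. Therefore $M-M_n\eps_n$ is stable, and Theorem~\ref{thm:omit} applies.
\end{proof}

\begin{remark}
It is noted in \cite{KoMa} that $H=\langle12,14,15,17\rangle$ does not satisfy the hypothesis of \cite[Theorem~1.3]{MT}. Here $\PF(H)=\{33,35,37\}$, and the only factorization of $33+14$ is $2\cdot15+17$. So the hypothesis of Theorem~\ref{thm:cases}(2) is strictly weaker even for $n=4$.
\end{remark}

The last two propositions are parts (3) and (4) of Theorem~\ref{thm:cases}.

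\begin{proposition}\label{prop:multiple}
If $(r+1)\alpha\in H$, then $r=n-1$ and \textup{(PP)} holds.
\end{proposition}

\begin{proof}
Since $(h-\alpha)+(r+1)\alpha\in\PF(H)$, we have $h-\alpha\notin H$. It follows that $s+\alpha\notin D_h$ for every $s\in H$. So for any corner $p$, each factorization of $\deg p+\alpha$ is unstable and lies above a corner.

Suppose that there is a mixed corner $p_0$. Then we can choose corners $p_1,\ldots,p_r$ successively, with $\deg p_{l+1}\le_H\deg p_l+\alpha$. If $0\le l<l'\le r$ and $i\in\supp p_l\cap\supp p_{l'}$, then
\[
(\deg p_l-a_i)+(l'-l)\alpha\in H.
\]
This contradicts Lemma~\ref{lem:basic}(1), because $\deg p_l-a_i\in D_h$. So the $r+1$ supports are pairwise disjoint. As $|\supp p_0|\ge2$, we get $n\ge r+2$, contrary to $r\ge n-1$. Hence there is no mixed corner, and we conclude by Lemma~\ref{lem:corners}(1) and Corollary~\ref{cor:unique}.
\end{proof}

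\begin{proposition}\label{prop:nearly}
If $R$ is nearly Gorenstein, then $r=n-1$ and \textup{(PP)} holds.
\end{proposition}

\begin{proof}
Take $\alpha>0$. By Corollary~\ref{cor:unique}, we may assume $h\ne0$. Let $a$ be the least positive element of $D_h$. It is a minimal generator of $H$, and $a+\alpha\notin H$.

Up to a shift, the canonical module of $R$ is the fractional ideal $W=\sum_{l=0}^{r-1}Rt^{l\alpha}$ \cite{GotoWatanabe}. Its trace is $W\cdot(R:W)$ \cite{HHS}, where the colon is taken in $k(t)$. Since $t^a$ lies in the trace, there is an integer $s$ such that $s,s+\alpha,\ldots,s+(r-1)\alpha$ all belong to $H$ and one of them is $\le_Ha$. These $r$ elements are nonzero, because $r\ge2$ and $\pm\alpha\notin H$. So one of them equals $a$. It must be the last one, since $a+\alpha\notin H$. Thus
\[
a-l\alpha\in H\setminus\{0\}\qquad(0\le l\le r-1).
\]

We claim that all these elements are minimal generators. Suppose that $a-l\alpha=x+y$ with $x,y\in H\setminus\{0\}$. Then $x+(l+1)\alpha\notin H$, because adding $y$ gives $a+\alpha$. So there is $0\le j\le l$ with $x+j\alpha\in H$ and $x+(j+1)\alpha\notin H$. By Lemma~\ref{lem:basic}(1), $x+j\alpha\in D_h$. But $0<x+j\alpha\le a-y<a$, which contradicts the choice of $a$. This proves the claim.

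The $r-1\ge n-2$ generators $a-l\alpha$ with $1\le l\le r-1$ remain in $H$ when $\alpha$ is added, so they lie outside $D_h$. Hence $M$ has at most two nonzero coordinates. Each vector $M_j\eps_j$ is stable, so $M-M_i\eps_i$ is stable for a suitable $i$. Now apply Theorem~\ref{thm:omit}.
\end{proof}

\begin{remark}
By our results, a counterexample to Conjecture~\ref{conj:main} must have $n\ge5$ and $\rho(H)\ge2$, and it must fail each hypothesis of Theorem~\ref{thm:cases}. The proof of Theorem~\ref{thm:main}(2) uses $\rho(H)\le1$ twice. First, it places the factorizations of $h$ and $h^+$ on parallel lines. Second, it makes $T$ injective, which gives the bound \eqref{eq:count}. We have no replacement for these two steps when $\rho(H)\ge2$.
\end{remark}

In every case treated here, the same argument also bounds the length of the progression. This suggests the following question.

\begin{question}
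If $\PF(H)$ is an arithmetic progression, is its length always at most $n-1$?
\end{question}

\end{document}
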